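\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\title{On nonlinear background field equations in the canonical
formulation of bosonic string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct the canonical BRST operator of the closed bosonic string
coupled to fields of arbitrary mass levels, to all orders in these
fields and exactly in $\alpha'$. The interaction is spread over a short
interval of world sheet time, so that operator products exist without
subtractions. Nilpotency is shown to be equivalent to a system of
nonlinear field equations. Every solution of the linear equations that
is a finite sum of plane waves with polynomial coefficients extends to
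a nilpotent formal series. For a generic tachyon background the operator
is found in closed form, and the resonant vertices of the tachyon
equation are shown to be the Virasoro--Shapiro amplitudes.
\end{abstract}

{\bf 1.} In the BFV method \cite{BFV} a quantum gauge theory is
specified by a nilpotent and conserved fermionic operator $\Omega$. For
a string in background fields these requirements should become equations
of motion of the background. Massless fields were studied from this
point of view in \cite{massless}. The tachyon and the massive fields are
harder to include, since they break conformal invariance classically.
Buchbinder, Pershin and Toder \cite{BPT} proposed to build $\Omega$ from
the would-be constraints and to impose nilpotency in the quantum theory
only. They obtained the free equation for the tachyon, and also for the
first massive level \cite{BPT2}. The derivation of interacting equations
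was left open.

Their operator contains the background integrated along the string at a
sharp time. Its matrix elements exist, but in general its square does
not: tachyon waves with opposite momenta produce the singularity
$|\sigma-\sigma'|^{-4}$. The analogous first order deformation is known
for any $(1,1)$ primary field \cite{first}. Beyond first order, Pelts
\cite{Pelts} proposed regularized Euclidean deformations of the Virasoro
generators and carried the calculations to third order. Zeitlin
\cite{Zeitlin} studied the BRST charge of sigma models to second order.
Recently Gamayun, Gritskov and Losev \cite{GGL} identified the second
order obstruction to nilpotency with the beta function for
current-current perturbations.

Results to all orders are available in covariant approaches.
Renormalization group equations reproduce string amplitudes \cite{RG},
and a solution of closed string field theory defines a nilpotent shifted
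kinetic operator \cite{Zw,MSWY}. That operator is given by integrals
over moduli of Euclidean surfaces and acts on level matched states. It
is not presented as the integral of a density along the string. In the
off-critical theory of \cite{AFY} the world sheet charge of a general
background is assumed as an input.

In this paper we solve the canonical problem to all orders and for all
mass levels. We allow the density of $\Omega$ to occupy a small region
of the Lorentzian world sheet. Then $\Omega^2=0$ is a quadratic equation
for operators with a common invariant domain. We show that it is
equivalent to nonlinear field equations (statement A below) and that
solutions of the linear equations are unobstructed (B). When zero
momentum does not occur, the construction gives all nilpotent operators
of this kind (C). We then apply the method to the tachyon and find the
interaction missing in \cite{BPT} (D). The relation between field
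equations and amplitudes is old. What is new, to our knowledge, is the
canonical operator, the equivalence and the classification.

Several ingredients are borrowed. Smooth switching and causal
factorization come from \cite{EG}, and Wick algebras with distributional
kernels from \cite{HW}; for smoothened boundaries in that framework see
\cite{RS}. Our bracket is a non-chiral analogue of that of \cite{LZ}.
Lie algebras of almost local densities appear in \cite{KS}, and the
shrinking of observables to a point is familiar from \cite{CG}. The
identities obeyed by the field equations have the form found in
\cite{Zw}. The vanishing of ghost number three cohomology in the
presence of polynomials in $X$ is due to Astashkevich and Belopolsky
\cite{AB}.

\medskip

{\bf 2.} We set $D=26$, $\alpha'=2$, $\hbar=1$. The tachyon is
normalized by
\begin{equation}
S=-\frac1{4\pi}\int d^2\sigma\sqrt{-g}\,\Bigl\{\frac12g^{ab}
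\partial_aX\cdot\partial_bX+Q(X)\Bigr\}.
\end{equation}
For $g_{ab}=e^\gamma\eta_{ab}$ covariant point splitting multiplies $Q$
by $e^{\gamma\Box/2}$, where $\Box$ is the spacetime wave operator. On
the shell $(\Box+2)Q=0$ this factor cancels $\sqrt{-g}$, and we put
$\gamma=0$.

Write $x=(\tau,\sigma)$, $z=i(\tau+\sigma)$, $\bar z=i(\tau-\sigma)$,
$\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. Composite
operators are ordered with the planar contractions
\begin{equation}
X^\mu(x)X^\nu(0)\to-\eta^{\mu\nu}\bigl(\ln(z+0)+\ln(\bar z+0)\bigr),
\qquad b(z)c(0)\to\frac1{z+0},
\end{equation}
and similarly for $\bar b,\bar c$. Let $\Omega_0$ be the nilpotent
operator of the free string. The operator of \cite{BPT} is
$\Omega_0+C(\tau)$, where
\begin{equation}
C(\tau)=\frac1{8\pi}\int_0^{2\pi}d\sigma\,(c+\bar c)\,Q(X).
\label{C}
\end{equation}
Any nilpotent $\Omega$ commutes with the hamiltonian
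$H=\{\Omega,\frac1{2\pi}\int d\sigma(b+\bar b)\}$, so only nilpotency
has to be examined.

By a local field we mean a polynomial in the derivatives of $X$, the
ghosts and their derivatives, whose coefficients are finite sums of
$f(X)e^{ikX}$. Here $f$ is a polynomial and the momentum
$k\in\mathbb C^{26}$ is arbitrary. Eigenvectors of the generator
$p=-i\partial/\partial X$ of constant shifts will be called plane waves.
The fields $\partial^mX$, $\partial^mc$, $\partial^mb$ have level
$N=m,\ m-1,\ m+2$, and $\bar N$ is defined likewise.

A symbol is a finite sum of expressions
\begin{equation}
F=\int d^2x_1\dots d^2x_n\;t(x_1,\dots,x_n)\,u_1(x_1)\cdots u_n(x_n),
\end{equation}
where $u_i$ are local fields and $t$ is a compactly supported
distribution. We regard it as a functional on smooth solutions of the
free equations in the plane. It has range $r$ if all points can be taken
in the square $|\tau\pm\sigma|<r$. Let $\cM$ be the space of symbols.
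Local fields at the origin form a subspace $\cV$.

Let $\cA\subset\cM$ consist of the symbols that admit kernels with the
following property: all derivatives of $t$ with respect to a common
translation of the points are distributions of one bounded order. For
example, fix a smooth $\rho(x)$ with small support and unit integral.
If $\alpha_a$ denotes translation by $a$, then
\begin{equation}
\iota F=\int d^2a\,\rho(a)\,\alpha_aF
\end{equation}
lies in $\cA$ for every $F\in\cM$.

By Wick's theorem the product of two symbols from $\cA$ has kernels
$t(x)t'(x')w_0(x,x')$, where $w_0$ is a product of powers and logarithms
of $z_i-z'_j+0$ and $\bar z_i-\bar z'_j+0$. Replace $0$ by $\epsilon$
with ${\rm Re}\,\epsilon>0$ and put
$f(\epsilon)=\langle t\otimes t',\phi w_\epsilon\rangle$ for a test
function $\phi$. We have
$\partial_\epsilon w_\epsilon=-i\partial_Tw_\epsilon$, where
$\partial_T$ translates all $x_i$ in time. Hence for bounded $\epsilon$
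\begin{equation}
|f^{(m)}(\epsilon)|=|\langle\partial_T^m(\phi\,t\otimes t'),
w_\epsilon\rangle|\le C_m\|\phi\|_{C^{l+m}}({\rm Re}\,\epsilon)^{-M},
\label{est}
\end{equation}
with integers $l,M$ independent of $m$. Repeated integration in
$\epsilon$ shows that $f$ is smooth up to ${\rm Re}\,\epsilon=0$ and
that $f(0)$ is a distribution of order at most $l+M+2$. A common
translation of all points acts only on $t$ and $t'$, so its derivatives
obey the same bound on the order. For three factors one uses two
parameters. Their mixed derivatives satisfy the same estimate, and the
two limits commute.

Thus $\cA$ is an associative algebra. Spacelike separated symbols
commute in the graded sense, because $w_0$ is then the same for both
orders. The estimate is locally uniform in parameters, which allows us
to integrate over them and to continue analytically.

The contractions of Fock normal ordering on the cylinder differ from the
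planar ones by functions smooth for $|z|,|\bar z|<2\pi$. Reordering is
therefore an invertible operation on symbols of range $3$, and it
commutes with translations. A reordered symbol has finite matrix
elements between states of finite level, whose zero mode wave functions
we again take to be sums of $f(X)e^{ikX}$. These matrix elements
determine the symbol, since any solution in the square extends to a
periodic one.

The estimate (\ref{est}) holds equally for the oscillator contractions
on the cylinder. There $\epsilon$ inserts $e^{-\epsilon(N+\bar N)}$
between the factors. So $f$ is a series in $e^{-\epsilon}$ that is
smooth up to the unit circle, and its coefficients decrease rapidly.
This means that the sum over intermediate levels converges. The states
of finite level and their images under the resulting algebra span a
common invariant domain.

Let $d$ be the graded commutator with $\Omega_0$. Contraction of the
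BRST current at a point $y$ with a symbol gives terms
$h(y)/\prod_i(y-z_i)^{m_i}$, where $h$ is the uncontracted part of the
current. The commutator is the sum of the residues. This is a divided
difference, equal to an average of $h^{(m)}/m!$, $m=\sum m_i-1$, over
convex combinations of the $z_i$. Consequently $d$ preserves $\cM$,
$\cA$, the range and the total level of the fields in each term. The
formula for $d$ does not involve the circumference of the cylinder.
Taking the latter large, we see that $d^2=0$ and that $d$ is a
derivation for symbols of any range. On $\cV$ it is the usual BRST
differential.

Let $b_{-1}$ and $b_0$ be the odd derivations that shift $c(z)$ by $1$
and by $z$, and put $b_0^\pm=b_0\pm\bar b_0$. Their anticommutators with
$d$ are commutators with the energy-momentum tensor. For an affine
vector field the only double contraction that survives is the one with
two undifferentiated $X$. This gives
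\begin{equation}
\{d,b_{-1}\}=\partial,\qquad\{d,\bar b_{-1}\}=\bar\partial,\qquad
\{d,b_0^+\}=\Delta,
\label{Cartan}
\end{equation}
where $\Delta$ generates the dilatations
$S_\lambda F=\lambda^{p^2}F_\lambda$. The symbol $F_\lambda$ is obtained
by replacing each $u(x)$ by $\lambda^{N+\bar N}u(\lambda x)$. The maps
$S_\lambda$ commute with $d$ and preserve the product.

\medskip

{\bf 3.} Put $\beta=\frac12(b_{-1}-\bar b_{-1})$, so that
$\{d,\beta\}=-\frac i2\partial_\sigma$. Call $F\in\cA$ short if it has
range $1/3$. Our prescription is to look for $\Omega$ in the form
\begin{equation}
\Omega=\Omega_0+\Omega[F],\qquad
\Omega[F]=\int_0^{2\pi}d\sigma\,\alpha_\sigma\beta F,
\label{ansatz}
\end{equation}
with $F$ short and of ghost number two. For $F=\iota(c\bar cQ/4\pi)$ the
second term is the time average $\int d\tau\,\chi(\tau)C(\tau)$ of
(\ref{C}), where $\chi=\int d\sigma\rho$.

Define
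\begin{equation}
(F,G)=(-1)^{|F|}\int_{-\infty}^\infty d\sigma\,
[\alpha_\sigma\beta F,G],\qquad \cI=\beta\cA+\partial_\sigma\cA .
\end{equation}
Commutators are graded, and the integrand has compact support by
causality. For short symbols
\begin{equation}
[\Omega_0,\Omega[F]]=-\Omega[dF],\qquad
[\Omega[F],\Omega[G]]=-\Omega[(F,G)].
\label{hom}
\end{equation}
Equality modulo $\cI$ will be denoted by $\equiv$.

If $\beta F=0$, then $F=\beta(2\,\iota c\cdot F)$ with the ordinary
product of functionals. Hence ${\cal K}=\ker\beta$ equals $\beta\cA$,
and $\beta$ identifies $\cA/\cI$ with
${\cal K}/\partial_\sigma{\cal K}$. On the latter space the bracket is
$-\int d\sigma[\alpha_\sigma a,a']$. It is antisymmetric because
$\alpha_\sigma-1=\partial_\sigma\int_0^\sigma ds\,\alpha_s$. It obeys
the Jacobi identity because $\int d\sigma[\alpha_\sigma a,\,\cdot\,]$ is
a derivation commuting with $\alpha_\sigma$. Finally, $d$ is a
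derivation of the bracket, since $\{d,\beta\}$ drops out of the
integral. So $\cA/\cI$ is a differential graded Lie algebra, the degree
being the ghost number minus one. The dilatations are its automorphisms.

A symbol invariant under $\alpha_\sigma$ is a constant, since its
distant translates depend on independent data. If $a\in{\cal K}$ has
positive ghost number and $da\in{\cal K}$, then $\partial_\sigma a=0$
and so $a=0$. It follows that an element of $\cI={\cal K}+d{\cal K}$ of
ghost number at least two is uniquely $a+da'$ with $a,a'\in{\cal K}$.
On such elements
\begin{equation}
d\kappa+\kappa d=1,\qquad\kappa(a+da')=a',
\label{kappa}
\end{equation}
and $\kappa$ commutes with $p$.

Next we find the kernel of the map $R\mapsto\Omega[R]$. Let $\phi$ be a
smooth function supported in $(-1,1)$ with unit integral. Let $n_\phi$
be the derivation of the ordinary product given by
$c\to\phi(\tau+\sigma)c$, $\bar c\to\phi(\tau-\sigma)\bar c$, and put
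$Ba=\int d\sigma\,n_\phi\alpha_\sigma a$. Then $B\partial_\sigma=0$.
If $a$ has range $1$ and degree $j\ge1$ in $c,\bar c$, then
\begin{equation}
ja-Ba=\int d\sigma\,(\alpha_{-\sigma}-1)\,n_\phi\alpha_\sigma a
\end{equation}
is the $\sigma$-derivative of a symbol of range $3$. So for $a$ of range
$1$ and positive ghost number the conditions $Ba=0$ and
$a\in\partial_\sigma\cA$ are equivalent, and the primitive can be taken
of range $3$. In particular $\Omega[R]=0$ for $R\in\cI$ of range $1$ and
ghost number at least two.

Conversely, let $\Omega[R]=0$ for $R$ of range $1$ and ghost number
three, and let $a$ be the reordered symbol of $\beta R$. Applying
$n_\phi$ to $\int_0^{2\pi}d\sigma\,\alpha_\sigma a=0$ gives $Ba=0$.
Undoing the reordering, we get $\beta R=\partial_\sigma a'$. The symbol
$\beta a'$ is invariant under $\alpha_\sigma$ and has ghost number one,
so it vanishes. Hence $a'\in\beta\cA$ and $R\in\cI$. Together with
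(\ref{hom}) this shows that for the operator (\ref{ansatz})
\begin{equation}
\Omega^2=0\quad\Longleftrightarrow\quad dF+\tfrac12(F,F)\equiv0 .
\label{MC}
\end{equation}

\medskip

{\bf 4.} To solve (\ref{MC}) we reduce $\cA$ to local fields. All maps
and homotopies used in this reduction commute with $p$.

By (\ref{Cartan}) the generator of the translation by $a$ is $\{d,b_a\}$,
with $b_a$ a combination of $b_{-1}$ and $\bar b_{-1}$. Therefore
\begin{equation}
\iota-1=\Bigl\{d,\int d^2a\,\rho(a)\int_0^1ds\,\alpha_{sa}b_a\Bigr\}
\end{equation}
both on $\cM$ and on $\cA$, and $\iota:\cM\to\cA$ is a homotopy
equivalence.

Consider symbols of total momentum $k$, and choose an integer
$M\ge-{\rm Re}\,k^2$. Taylor's formula at the origin, with integral
remainder, splits a symbol into a local field of total level at most $M$
and a symbol all of whose terms have level greater than $M$. The
splitting is unique, since the remainder satisfies
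$F_\lambda=O(\lambda^{M+1})$. Both summands are preserved by $d$ and
$b_0^+$. On the second one the integral
$\Delta^{-1}=\int_0^1S_\lambda\,d\lambda/\lambda$ converges at the level
of kernels, because shrinking a kernel keeps it bounded among
distributions of fixed order. So $b_0^+\Delta^{-1}$ contracts this
summand.

On local fields $\{d,b_0\}=N+p^2/2$ is invertible unless $N=-k^2/2$, and
the same holds for $\bar N$. Let $\cV_0$ be the sum over $k$ of the
spaces of local fields with $N=\bar N=-k^2/2$, and let $\Pi$ be the
Taylor projection onto it. Then $\Pi\iota=1$ on $\cV_0$, and we have
obtained
\begin{equation}
\cA=\iota\cV_0\oplus\ker\Pi,\qquad\ker\Pi\ \hbox{contractible}.
\label{red}
\end{equation}

Let $\cW$ be the kernel of $b_0^-$ in $\cV_0$. The equation $d\Psi=0$
for $\Psi\in\cW$ of ghost number two is the standard linear equation for
all string fields. On $\cV_0$ we have $\{d,b_0^-\}=0$ and
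$\{b_0^-,c_0^-\}=1$, where $c_0^-$ is multiplication by
$\frac12(\partial c-\bar\partial\bar c)$.

For any $k$ denote by $W_N(k)$ the finite dimensional complex of plane
waves with $N=\bar N$ annihilated by $b_0^-$. Its differential is
polynomial in $k$. We use the following known facts \cite{FGZ,AB}.
\begin{enumerate}
\item[(i)] $W_N(k)$ is acyclic off the shell $k^2=-2N$.
\item[(ii)] On the shell, for $k\ne0$, its cohomology consists of two
copies of the space of physical polarizations, at ghost numbers two and
three. (A complex Lorentz transformation makes such a $k$ real.)
\item[(iii)] $W_0(0)$ lies in ghost numbers $0,\dots,5$. Its closed
elements of ghost number one are spanned by $c\partial X^\mu$ and
$\bar c\bar\partial X^\mu$.
\end{enumerate}

On the part of $\cW$ with momentum $k$ the differential is a matrix of
power series in $p-k$. Splitting off, by Gaussian elimination, the
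entries with nonzero constant term, we write $\cW$ as the sum of a
contractible complex and a complex $\cP$ in which $d$ annihilates all
plane waves. These plane waves represent the cohomology of $W_N(k)$.
For $k\neq0$, therefore, $\cP^2$ contains one field and $\cP^3$ one
equation for each physical polarization. Superscripts denote ghost
number.

The complex $\cV_0$ is larger than $\cW$. An obstruction not annihilated
by $b_0^-$ would be a world sheet Lorentz anomaly and would impose extra
equations. We exclude it by counting dimensions, with the help of the
following criterion.

Let $C$ be a bounded complex of free modules of finite rank over a
polynomial ring, and let $C(q)$ be its value at the point $q$. Suppose
that
\begin{equation}
{\rm codim}\,\{q:\ H^{1-j}(C(q))\ne0\}\ge j\quad\hbox{for all }j\ge1 .
\label{codim}
\end{equation}
Then $H^i(C)=0$ for $i\le0$. Indeed, otherwise localize at a minimal
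prime of the support of $\bigoplus_{i\le0}H^i(C)$, and let $h$ be its
height. After Gaussian elimination the complex vanishes in degrees below
$1-h$, by (\ref{codim}). The acyclicity lemma \cite{PS} says that a
complex $0\to C^{1-h}\to\dots\to C^1$ of finite free modules over a
regular local ring of dimension $h$ is exact in degrees $i\le0$ if its
cohomology there has finite length. This is a contradiction. The
conclusion remains true over formal power series at any point, since
completion is flat.

Consider $n$-linear maps, $n\ge2$, from $\cW^{\ge2}$ to $\cW$ that
commute with spacetime translations. At fixed momenta $k_i$ of the
arguments such a map is a matrix of formal power series in the
$p_i-k_i$. So these maps form the completion of the complex with values
\[
C(q)={\rm Hom}\Bigl(\bigotimes_{i=1}^nW_{N_i}^{\ge2}(q_i),\,
W_{N_0}(q_0)\Bigr),\qquad q_0=q_1+\dots+q_n .
\]
We count degrees after subtracting two from every ghost number.

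Suppose that $v$ of the vectors $q_0,\dots,q_n$ vanish and that $u$
others are on shell. By (i)--(iii) and the K\"unneth formula, $C(q)$ has
no cohomology in degrees below $1-u-3v$. The set of such $q$ has
codimension at least $u+3v$. To see this, note that any $n$ of the
vectors are independent coordinates. For $v=0$ only the case $u=n+1$
needs comment, and there $q_0^2$ is not constant on the irreducible
product of the other $n$ shells. For $1\le v\le n$ the codimension is at
least $26v+u-1$, and for $v=n+1$ it is $26n$. Thus (\ref{codim}) holds.
Passing to a direct summand, we conclude:
\begin{equation}
\begin{minipage}{0.8\textwidth}
{\it every closed, translation invariant, symmetric $n$-linear map of
degree zero from $\cP^{\ge2}$ to $\cW$, $n\ge2$, is exact.}
\end{minipage}
\label{van}
\end{equation}

The criterion also applies to the transpose of $W_N(q)$, whose
completion is the linear dual of a momentum component of $\cW$. Here
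ghost number three cohomology occurs in codimension one, and higher
cohomology only at $q=0$. This recovers the result of \cite{AB},
\begin{equation}
H^3(\cP)=H^3(\cW)=0 .
\label{H3}
\end{equation}

\medskip

{\bf 5.} Let $\Psi$ be a general element of $\cP^{\ge2}$, with
coordinates graded so that its total ghost number is two. We construct
translation invariant power series
\[
F(\Psi)=\iota\Psi+F_2(\Psi)+\dots\in\cA,\qquad
E(\Psi)=d\Psi+E_2(\Psi)+\dots\in\cP
\]
of total ghost numbers two and three such that
\begin{equation}
dF+\tfrac12(F,F)\equiv F'E,\qquad E'E=0 .
\label{master}
\end{equation}
Here $F'E$ is the derivative of $F$ with respect to $\Psi$ in the
direction $E$.

Put $\delta G=dG-(-1)^{|G|}G'd\Psi$. At order $n$ eqs.(\ref{master})
read
\begin{equation}
\delta F_n+r_n\equiv\iota E_n,\qquad\delta E_n+s_n=0,
\label{order}
\end{equation}
\[
r_n=\frac12\sum_{j=1}^{n-1}(F_j,F_{n-j})-\sum_{j=2}^{n-1}F_j'E_{n+1-j},
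\qquad s_n=\sum_{j=2}^{n-1}E_j'E_{n+1-j}.
\]
Assume that they hold below order $n$, and truncate $F$ and $E$ there.
Let $\hat E$ be the odd derivation along $E$, and put
$Z=(d-\hat E)F+\frac12(F,F)$. The Jacobi identity gives
$(d-\hat E)Z+(F,Z)\equiv\hat E^2F$, and $\hat E$ commutes with
$\hat E^2$. At order $n$ these two relations say that
$\delta r_n+\iota s_n\equiv0$ and $\delta s_n=0$. By (\ref{kappa}),
subtracting $\kappa(\delta r_n+\iota s_n)\in\cI$ from $r_n$ makes the
first of them an exact equality.

Since $b_0^-s_n=0$, the map $b_0^-\Pi r_n$ is now closed. It has degree
zero, so by (\ref{van}) it equals $\delta y$ with $y$ taking values in
$\cW$. Then $\Pi r_n+\delta(c_0^-y)$ is annihilated by $b_0^-$, and its
differential $-s_n$ takes values in $\cP$. Its component in the
contractible complement of $\cP$ is therefore closed, hence exact. The
same is true of the component of $r_n$ in $\ker\Pi$. Thus
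$r_n=\iota E_n-\delta F_n$ for some $F_n$ and some $E_n$ with values in
$\cP$. Applying $\Pi\delta$ gives the second of eqs.(\ref{order}), and
the induction is complete.

The range of $F_n$ may grow with $n$. However, the pair
$S_\lambda F(S_\lambda^{-1}\Psi)$, $S_\lambda E(S_\lambda^{-1}\Psi)$
also solves (\ref{master}), with $\rho$ shrunk by the factor $\lambda$.
Here $S_\lambda=\lambda^{p^2+2N}$ preserves $\cP$ and keeps each element
in a finite dimensional subspace. For a given background and a given
order we can therefore make all the symbols short.

Now let $\Psi=g\Psi_1+g^2\Psi_2+\dots$ with $\Psi_j\in\cP^2$, and put
$\Omega(\Psi)=\Omega_0+\Omega[F(\Psi)]$. By (\ref{hom}) and
(\ref{master}),
\begin{equation}
\Omega(\Psi)^2=-\Omega[F'(\Psi)E(\Psi)] .
\end{equation}
So $E(\Psi)=0$ implies nilpotency. Conversely, suppose that
$\Omega(\Psi)^2=0$ and that $e$ is the first nonzero coefficient of
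$E(\Psi)$. Then $\iota e\in\cI$. Acting with a polynomial in $p$, we may
assume that $e$ is a nonzero plane wave in $\cP^3$. It is closed, so
(\ref{kappa}) gives $e=dy$ with the plane wave $y=\Pi\kappa\iota e$.

The element $b_0^-y$ is closed and has ghost number one. For $k\ne0$ it
equals $dw=-b_0^-d(c_0^-w)$, by (ii). For $k=0$ it is $b_0^-$ of a
combination of the closed fields $\partial c\,c\,\partial X^\mu$ and
$\bar\partial\bar c\,\bar c\,\bar\partial X^\mu$, by (iii). In both
cases we can move $y$ into $W_N(k)$ without changing $dy$. This
contradicts the fact that $e$ represents a nonzero class. We have proved:

\smallskip
{\it {\bf A.} For every background $\Psi$ and every order $m$, after
sufficient shrinking the operator $\Omega(\Psi)$ is defined modulo
$g^{m+1}$. To this accuracy it is nilpotent if and only if}
\begin{equation}
d\Psi+E_2(\Psi)+E_3(\Psi)+\dots=0 .
\label{eom}
\end{equation}

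If (\ref{eom}) holds below order $g^j$, the identity $E'E=0$ shows that
its coefficient at order $g^j$ is closed. By (\ref{H3}) it is cancelled
by a choice of $\Psi_j$. Hence every closed $\Psi_1\in\cP^2$ extends to
a solution.

We still need one series of operators on a cylinder of fixed size. For a
solution put $G=S_\lambda F(\Psi)$ and $\Lambda=b_0^+G$. The map $b_0^+$
preserves $\cI$ and is a derivation of the bracket, because its
commutator with $\partial_\sigma$ is proportional to $\beta$. So
(\ref{Cartan}) and $dG\equiv-\frac12(G,G)$ give
$\Delta G\equiv d\Lambda+(G,\Lambda)$. For
$\Omega_\lambda=\Omega_0+\Omega[G]$ this means
\begin{equation}
\lambda\,\frac{d\Omega_\lambda}{d\lambda}
=[\Omega[\Lambda],\Omega_\lambda]
\label{flow}
\end{equation}
modulo $g^{m+1}$, for $\lambda$ up to some $\lambda_m$. We take
$1=\lambda_1\ge\lambda_2\ge\dots$.

Integration of (\ref{flow}) gives a polynomial $U_m=1+O(g)$ with
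$\Omega_{\lambda_m}=U_m\Omega_{\lambda_{m+1}}U_m^{-1}$ modulo $g^{m+1}$.
The conjugates of $\Omega_{\lambda_m}$ by $U_1\cdots U_{m-1}$ are then
the successive truncations of a single nilpotent series. A closed
element of $\cW^2$ differs from one of $\cP^2$ by some $dw$, and this
term is produced by conjugation with $\exp(g\Omega[\iota w])$. Thus:

\smallskip
{\it {\bf B.} For every solution $\Psi_1\in\cW^2$ of the linear
equations there is a formal series
$\Omega=\Omega_0+g\Omega[\iota\Psi_1]+\dots$ of operators on a common
invariant domain with $\Omega^2=0$. Each truncation of it is conjugate
to an operator (\ref{ansatz}) of arbitrarily small range.}
\smallskip

Finally, let $\Omega_0+\Omega[G]$, with $G=O(g)$ short, be any operator
nilpotent modulo $g^{m+1}$. Assume that no nonempty sum of the total
momenta occurring in $G$, with repetitions allowed, vanishes. Suppose
that $G\equiv F(\Psi)$ below order $g^j$ for a solution $\Psi$ whose
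momenta are such sums. By (\ref{MC}) the difference $Y$ at order $g^j$
satisfies $dY\equiv0$. By (\ref{kappa}) and (\ref{red}) we have
$Y\equiv\iota y+d\Lambda$ with $y\in\cV_0$ closed. At nonzero momentum
$\cP^1=0$, so $b_0^-y=dw$ with $w\in\cW$. Adding $d(c_0^-w)$ moves $y$
into $\cW$, and a further exact term moves it into $\cP^2$.

We add $y$ to $\Psi_j$, solve (\ref{eom}) again at higher orders, and
remove $d\Lambda$ by the gauge transformation generated by $g^j\Lambda$.
After $m$ steps we shrink all the symbols, which by (\ref{flow}) is a
conjugation. By (\ref{hom}) the gauge transformations then become
conjugations as well. Therefore:

\smallskip
{\it {\bf C.} Every nilpotent deformation (\ref{ansatz}) whose momenta
cannot add up to zero is conjugate, to any given order, to
$\Omega(\Psi)$ for a solution of (\ref{eom}).}

\medskip

{\bf 6.} As an example take the tachyon background
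$Q=4\pi\sum_jg_je^{ik_jX}$ with $k_j^2=2$. It suffices to find the terms
linear in each $g_j$, so we put $g_j^2=0$. The other terms follow by
letting momenta coincide. For a set $I$ of indices write
\[
s_{ij}=k_i\cdot k_j,\qquad K_I=\sum_{i\in I}k_i,\qquad
\varepsilon_I=\frac{K_I^2}2-1=|I|-1+\sum_{i<j\in I}s_{ij}.
\]
The momentum $K_I$ lies in the string spectrum when
$\varepsilon_I=0,-1,-2,\dots$. In that case, if $|I|\ge2$, we call $I$
resonant.

Suppose first that all ${\rm Re}\,s_{ij}$, $i\ne j$, are large. This
holds on an open part of the product of the shells, for instance near
imaginary timelike momenta with large relative rapidities. The Wick
kernels are then differentiable functions. So $C(\tau)$ and
$V(\tau)=\frac1{4\pi}\int d\sigma\,Q$ can be multiplied at sharp times,
and
\[
(\Omega_0+C)^2=0,\qquad[V,C]=0,\qquad[\Omega_0,V]=-i\dot C .
\]
Put $\theta(\tau)=\int_{-\infty}^\tau\chi$ and
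$U(\tau)=T\exp(-i\int_{-\infty}^\tau\theta V)$. These relations give
\[
\frac d{d\tau}\bigl(U^{-1}(\Omega_0+\theta C)U\bigr)=\chi\,U^{-1}CU .
\]
Hence the operator
\begin{equation}
\Omega=\Omega_0+\int d\tau\,\chi(\tau)\,U^{-1}(\tau)C(\tau)U(\tau)
\label{closed}
\end{equation}
equals $U^{-1}(\Omega_0+C)U$ at late times and is nilpotent.

The coefficient of $g_1\cdots g_n$ in (\ref{closed}) is $\Omega[G_S]$,
where $S=\{1,\dots,n\}$ and
\begin{equation}
G_S=(-i)^{n-1}\sum_j\int d^{2n}x\;\rho(x_j)\prod_{l\ne j}\theta(\tau_l)
\;R_j(x)\;c\bar c(x_j)\prod_le^{ik_lX(x_l)},
\label{G}
\end{equation}
\[
R_j=\sum_{I\subset S\setminus\{j\}}(-1)^{|I|}\,
\bar T_I\,w_{I,S\setminus I}\,T_{S\setminus I},\qquad
T_I=\prod_{i<l\in I}(\sigma_{il}^2-\tau_{il}^2+i0)^{s_{il}} .
\]
Here $\bar T$ has $-i0$, and $w$ is the Wick factor between the two
groups. The retarded kernel $R_j$ is a sum of time ordered nested
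commutators. It vanishes unless all points lie in the past cone of
$x_j$. So the range of $G_S$ is at most three times that of $\rho$,
whatever $n$ is, and we choose $\rho$ so that $G_S$ is short.

We continue the kernels in the independent variables $s_{ij}$ by
induction on $n$. Fix $x_1=0$. Near any point $x\neq0$ the set $S$
splits into a later group $I$ and an earlier group in some Lorentz
frame. There $T_S=T_I\,w_{I,S\setminus I}\,T_{S\setminus I}$, which is
meromorphic by the induction hypothesis and (\ref{est}).

Choose $\psi$ smooth, with compact support away from $x=0$, such that
$\int_0^\infty\psi(x/\lambda)\,d\lambda/\lambda=1$. Homogeneity gives,
for any Schwartz function $\phi$,
\begin{equation}
\langle T_S,\phi\rangle=\int_0^\infty d\lambda\,
\lambda^{2\varepsilon_S-1}\langle T_S,\psi(x)\phi(\lambda x)\rangle .
\label{Mellin}
\end{equation}
Since $T_S$ is even, we may take $\psi$ and $\phi$ even. Expansion at
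$\lambda=0$ then shows that the only new poles are simple ones at
$\varepsilon_S=0,-1,\dots$. The same applies to $\bar T$. The support of
$R_j$ is unchanged by the continuation. Nilpotency also persists,
because the product of the shells is connected. Thus (\ref{closed})
defines a nilpotent operator whenever no set is resonant.

Now let $\varepsilon=\varepsilon_S$ tend to zero, the proper subsets
remaining non-resonant. By (\ref{Mellin}) the polar part of $T_S$ is
$\varrho\,\delta^{2n-2}(x)/\varepsilon$. To find $\varrho$, consider for
$\zeta$ off the negative axis
\[
J(\zeta)=\int d^{2n-2}x\,\prod_{i<j}(\sigma_{ij}^2+\zeta\tau_{ij}^2)^{s_{ij}}
\,e^{-\sum\sigma_i^2-\sum\tau_i^2}.
\]
By power counting it converges in the convex domain where
${\rm Re}\,\varepsilon_I>0$ for all $|I|\ge2$. The point $s_{ij}=-2/n$
has $\varepsilon=0$ and satisfies all the other inequalities. Rescaling
the times gives
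\[
J(-1/a)=a^{(n-1)/2}\langle T_S,e^{-\sum\sigma_i^2-a\sum\tau_i^2}\rangle .
\]
This holds first as a boundary value for $a>0$ and large
${\rm Re}\,s_{ij}$. By analyticity it holds for $0<\arg a<\pi/2$
throughout the domain.

For $\zeta>0$ rescale the times so that the metric is Euclidean, and use
complex coordinates $x_j=x_2y_j$. The integral over small $x_2$ gives
$\varepsilon J(\zeta)\to\pi A_n\zeta^{-(n-1)/2}$, where
\begin{equation}
A_n=\int\prod_{j=3}^nd^2y_j\prod_{i<j}|y_i-y_j|^{2s_{ij}},\qquad
y_1=0,\quad y_2=1,
\label{VS}
\end{equation}
and $d^2y$ is the area element. This is the Virasoro--Shapiro amplitude
of $n+1$ tachyons. The limit is analytic in $\zeta$, and setting
$\zeta=e^{i\pi}/a$ we find $\varrho=(-i)^{n-1}\pi A_n$. The equality
extends meromorphically along $\varepsilon=0$.

The terms of $R_j$ other than $T_S$ are regular. Therefore, with
$K=K_S$,
\[
G_S=(-1)^{n-1}\frac{\pi A_n}{\varepsilon}\int d^2x\;
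n\rho\,\theta^{n-1}\,c\bar c\,e^{iKX}+\hbox{regular terms}.
\]
The weight $n\rho\theta^{n-1}$ has unit integral, and
\[
d(c\bar c\,e^{iKX})=\varepsilon\,e_K,\qquad
e_K=(\partial c+\bar\partial\bar c)\,c\bar c\,e^{iKX}.
\]
Let $R=\frac12\sum_I(G_I,G_{S\setminus I})$, summed over nonempty proper
subsets. It is regular at $\varepsilon=0$. Taking the limit in
$\Omega[dG_S+R]=0$ and using section 3, we obtain
\begin{equation}
R\equiv(-1)^n\pi A_n\,\iota e_K+dY,
\label{obs}
\end{equation}
with $Y$ a plane wave.

Compare this with $F(\Psi)$ for $\Psi=c\bar cQ/4\pi$. The first order
terms agree. At each intermediate order the complex (\ref{red}) is
contractible, so the argument leading to statement C relates the two
solutions by gauge transformations with plane wave generators. These do
not change the first nonzero term of $dF+\frac12(F,F)$. Hence
$\iota E_n(\Psi)\equiv g_1\cdots g_n(R+dY')$ with $Y'$ a plane wave. At
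the tachyon level $d$ annihilates all plane waves on the shell. So
(\ref{kappa}), (\ref{obs}) and the projection $\Pi$ give
$E_n(\Psi)=(-1)^n\pi A_n\,g_1\cdots g_n\,e_K$. In terms of the
amplitudes $q_j=4\pi g_j$ the result is as follows.

\smallskip
{\it {\bf D.} For a tachyon background without resonances, (\ref{closed})
is nilpotent to all orders and has a range independent of the order. If
$K=k_1+\dots+k_n$ is on the tachyon shell and no proper subset is
resonant, the equation (\ref{eom}) for the part $Q_K$ of the tachyon
proportional to $q_1\cdots q_n$ is}
\begin{equation}
(\Box+2)\,Q_K=\tfrac12(-4\pi)^{2-n}A_n\,q_1\cdots q_n\,e^{iKX}.
\label{tach}
\end{equation}

The first coefficients are
\[
A_2=1,\qquad A_3=\pi\prod_{i<j}\frac{\Gamma(1+s_{ij})}{\Gamma(-s_{ij})}.
\]
For $n=2$ eq.(\ref{tach}) is the resonant part of
$(\Box+2)Q=\frac14Q^2$, in agreement with the usual second order beta
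function. Two real static waves whose wave vectors make an angle of
$120^\circ$ satisfy the linear condition of \cite{BPT}. Yet by
(\ref{obs}) no second order term made of plane waves restores
nilpotency. A term growing linearly in $X$ is required, and statement B
supplies it.

The correction to $\Omega_0$ in (\ref{closed}) is linear in $c,\bar c$
and contains no antighosts. So (\ref{closed}) keeps the form postulated
in \cite{BPT}, and its matter generators form two commuting Virasoro
algebras. A real example is the rolling tachyon
$Q=q\,e^{\omega X^0}\cos kX^1$ with $\omega^2+k^2=2$ and $k^2$
irrational. At order $n\ge2$ its harmonics have $K^2=2n^2-(n^2-m^2)k^2$
with integer $m$. This is either irrational or greater than two, so there
are no resonances. For real oscillating waves the resonance $k+(-k)=0$
always occurs, and one needs the general construction with all mass
levels.

We have shown that the canonical condition $\Omega^2=0$ contains the
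interacting equations of the background. The series obtained are formal
in the strength of the background, and we make no claim about their
convergence. Statement C does not cover zero momentum, although A and B
do. We expect (\ref{eom}) to be equivalent to the equation of classical
closed string field theory, but we have identified only the vertices
(\ref{tach}).

\end{document}
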